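\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\xb}{\mathbf{x}}
\newcommand{\yb}{\mathbf{y}}
\newcommand{\pb}{\mathbf{p}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\newcommand{\logl}{|\log\lambda|}
\newcommand{\myproof}{\noindent{\bf Proof}:\quad}
\newcommand{\myendproof}{\hspace*{\fill}{\bf\small Q.E.D.}\par\vspace{10pt}}

\begin{document}

\title{A short proof of the $(\log t)^{2/3}$ law for the two dimensional
asymmetric simple exclusion process}
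\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and self-contained proof of Yau's theorem that the diffusion
coefficient of the two dimensional asymmetric simple exclusion process at
density $1/2$ grows like $(\log t)^{2/3}$. The upper and lower bounds match up
to a constant factor. Both follow from a recursive inequality for a single
sequence of numbers.
\end{abstract}

\section{Introduction}

In the asymmetric simple exclusion process, particles on $\Z^d$ perform biased
random walks, and any jump to an occupied site is cancelled. The spreading of a
density fluctuation in equilibrium is measured by a time dependent diffusion
coefficient $D(t)$. Van Beijeren, Kutner and Spohn \cite{BKS} predicted that
$D(t)$ is of order $t^{1/3}$ for $d=1$, of order $(\log t)^{2/3}$ for $d=2$, and
bounded for $d\ge3$. The last case was settled by Landim and Yau \cite{LY}, and
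the first, for nearest neighbor jumps, by Bal\'azs and Sepp\"al\"ainen
\cite{BS}.

For $d=2$, Landim, Quastel, Salmhofer and Yau \cite{LQSY} wrote the resolvent
equation as a hierarchy indexed by the degree. Cutting it off at degree three,
they obtained the lower bound $(\log t)^{1/2}$ in the sense of Laplace
transforms. Yau \cite{Y} then found the exponent $2/3$. He proved upper and lower
bounds on the operators of the hierarchy in alternation, the exponent of the
logarithm changing by $\kappa\mapsto1-\kappa/2$ from one degree to the next.
His estimates for the Laplace transform at $\lambda$ are accurate up to factors
$\exp\{\pm\gamma(\log\log\logl)^2\}$. The proof uses the removal of the hard
core from \cite{LQSY}, a division of momentum space into several good and bad
regions, and separate estimates on two families of off-diagonal terms.

De Gaspari and Haunschmid-Sibitz \cite{DH} streamlined this iteration for the
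stochastic Burgers equation, where there is no hard core, and obtained smaller,
though still divergent, corrections. Cannizzaro, Moulard and Toninelli
\cite{CMT} found the exact asymptotics for that equation from an approximate
solution of the resolvent equation. Recently Moulard \cite{M} transferred this
approximate solution to exclusion processes by a sharp comparison of the two
generators. He obtained the exact asymptotics of $D(t)$, at all densities and for
a large class of jump rates, together with an invariance principle. The bounds
below are contained in his result. What is new here is the proof.

We keep the hierarchy of \cite{LQSY} and Yau's idea of alternating bounds, but we
carry only one number per degree through the induction. This number $K_n$ is the
best constant in a trace inequality in degree $n$, and $K_2$ is the truncated
resolvent itself. We prove that
$$
K_n\le C^{n^2}\,\logl^{1/2}\,(1+K_{n+2})^{1/4}.
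$$
Because of the power $1/4$, the factors $C^{n^2}$ cost only a constant when the
inequality is iterated. So no error term has to be small, no combinatorial factor
has to be tracked, and a very crude treatment of the hard core is enough. The
inequality itself is proved with a test function of product form. For this
function the off-diagonal terms and the hard core corrections live on the same
exceptional set, and one estimate disposes of all of them. No estimate from the
papers above is used.

\subsection{The Model and the Results}

We consider the process of \cite{Y}. It has state space $\{0,1\}^{\Z^2}$ and
generator
$$
\cL f(\eta)=\sum_{x\in\Z^2}\Big\{\eta_x(1-\eta_{x+e_1})
\big[f(\eta^{x,x+e_1})-f(\eta)\big]
+\frac12\big[f(\eta^{x,x+e_2})-f(\eta)\big]\Big\},
$$
where $\eta^{x,y}$ is $\eta$ with the values at $x$ and $y$ interchanged. The
process starts from the invariant Bernoulli measure $\nu$ of density $1/2$. We
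write $\langle\cdot\,;\cdot\rangle$ for the covariance and put
$$
\xi_x=2\eta_x-1,\qquad w_x=\xi_x\xi_{x+e_1},\qquad w=w_0 .
$$
Density fluctuations have no drift at this density, and the diffusion coefficient
in the direction $e_1$ is
$$
D_{11}(t)=\frac1t\sum_{x\in\Z^2}(e_1\cdot x)^2\,
\langle\xi_x(t);\xi_0(0)\rangle .
$$

\begin{theorem}\label{th:main}
There is a constant $C$ such that, for all small enough $\lambda>0$,
$$
C^{-1}\lambda^{-2}\logl^{2/3}\le\int_0^\infty e^{-\lambda t}\,tD_{11}(t)\,dt
\le C\lambda^{-2}\logl^{2/3}.
$$
\end{theorem}

This is Theorem 1.1 of \cite{Y} with the divergent correction factors replaced by
constants. The corresponding bounds at fixed time are deduced at the end of the
paper.

We use two standard facts about the process (see \cite{Li}). First, the adjoint
of $e^{t\cL}$ in $L^2(\nu)$ is the semigroup of the process whose horizontal jumps
go to the left. We denote its generator by $\cL^*$. Second, if $f$ is local, then
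$e^{t\cL}f$ is uniformly approximated by functions of the sites within distance
$R$ of the origin, with an error exponentially small in $R$, locally uniformly in
$t$. This justifies the summations by parts and the differentiations below.

Let $\tau_x$ be the shift, and let $\cH$ be the real Hilbert space generated by
the local functions with
$$
\lla f,g\rra=\sum_x\langle\tau_xf;g\rangle,\qquad\|f\|^2=\lla f,f\rra .
$$
Since $\|f\|^2$ is the limit of $|B|^{-1}\mathrm{Var}(\sum_{x\in B}\tau_xf)$
over large boxes $B$, the semigroup $e^{t\cL}$ is a contraction on $\cH$. Hence
$(\lambda-\cL)^{-1}=\int_0^\infty e^{-\lambda t}e^{t\cL}dt$ is bounded on $\cH$.

We recall the derivation of the Green--Kubo formula \cite{LOY} in order to fix
its constants. With $\Delta$ the lattice Laplacian,
$$
2\cL\xi_x=\Delta\xi_x+(w_x-w_{x-e_1}),\qquad
2\cL^*\xi_x=\Delta\xi_x-(w_x-w_{x-e_1}).
$$
The first identity, a summation by parts and
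$\sum_x\langle\xi_0;e^{t\cL}\xi_x\rangle=1$ give
$$
(tD_{11})'=1-\sum_x\big(e_1\cdot x+\tfrac12\big)
\langle\xi_0;e^{t\cL}w_x\rangle ,
$$
which equals $1$ at $t=0$. Differentiate again, move $\cL$ onto $\xi_0$, and sum
by parts. The Laplacian does not contribute because the weight is affine, and we
get
\begin{equation}\label{GK0}
(tD_{11})''=\tfrac12\lla w,e^{t\cL}w\rra .
\end{equation}
Therefore
\begin{equation}\label{GK}
\int_0^\infty e^{-\lambda t}\,tD_{11}(t)\,dt
=\lambda^{-2}\Big(1+\tfrac12\lla w,(\lambda-\cL)^{-1}w\rra\Big),
\end{equation}
and Theorem \ref{th:main} is reduced to the following statement.

\begin{theorem}\label{th:res}
There is a constant $C$ such that, for all small enough $\lambda>0$,
$$
C^{-1}\logl^{2/3}\le\lla w,(\lambda-\cL)^{-1}w\rra\le C\logl^{2/3}.
$$
\end{theorem}

From now on $0<\lambda\le e^{-1}$. The letter $C$ denotes absolute constants,
which may change from line to line. In a statement involving a degree $n$,
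$$
a\lesssim b\qquad\text{means}\qquad a\le C^{n^2}b .
$$

\section{Duality and the Hard Core}

For a finite nonempty set $\Lambda\subset\Z^2$ let
$\xi_\Lambda=\prod_{x\in\Lambda}\xi_x$. Then
$\lla\xi_\Lambda,\xi_{\Lambda'}\rra$ is $1$ if $\Lambda'$ is a translate of
$\Lambda$, and $0$ otherwise. Thus $\cH=\bigoplus_{n\ge1}\cH_n$, where $\cH_n$ is
the $\ell^2$ space over the $n$-point sets modulo translation. We regard
$f\in\cH_n$ as a translation invariant function $f(\Lambda)$. In particular,
$w\in\cH_2$ is the indicator of the class of $\{0,e_1\}$.

Write $\cL=\cS+\cA$ and $\cL^*=\cS-\cA$. Here $\cS$ interchanges the two ends of
every bond at rate $1/2$, and
$$
\cA f(\eta)=\frac14\sum_x(\xi_x-\xi_{x+e_1})\big[f(\eta^{x,x+e_1})-f(\eta)\big].
$$
The operator $\cS$ is bounded and symmetric on each $\cH_n$. Its Dirichlet form is
$\lla f,-\cS f\rra=\cE(f)=\cE_1(f)+\cE_2(f)$, where
$$
\cE_k(f)=\frac12\sum_{(\Omega,x)}
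\big[f(\Omega\cup\{x+e_k\})-f(\Omega\cup\{x\})\big]^2 .
$$
The sum is over the pairs with $|\Omega|=n-1$ and $x,x+e_k\notin\Omega$, modulo
translation.

If $x,x+e_1\notin\Omega$, the term of index $x$ in $\cA$ sends $\xi_\Omega\xi_x$
to $\frac12\xi_\Omega(w_x-1)$ and $\xi_\Omega\xi_{x+e_1}$ to
$-\frac12\xi_\Omega(w_x-1)$. It annihilates all other monomials. So $\cA$ changes
the degree by $\pm1$. Being antisymmetric, it has the form $A_+-A_+^*$, where
$A_+:\cH_n\to\cH_{n+1}$ is given by
\begin{equation}\label{Aplus}
A_+f(\Lambda)=\frac12\sum_{x:\,\{x,x+e_1\}\subset\Lambda}
\big[f(\Lambda\setminus\{x+e_1\})-f(\Lambda\setminus\{x\})\big].
\end{equation}
Note that $A_+=0$ on $\cH_1$. The sum in \eqref{Aplus} has at most $n$ terms, so
the Schwarz inequality gives
\begin{equation}\label{Abound}
\|A_+f\|^2\le n\,\cE_1(f),\qquad f\in\cH_n .
\end{equation}

Following \cite{LQSY}, fix a large integer $N$ and define positive operators
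$T_n$ on $\cH_n$ by
$$
T_N=\lambda-\cS,\qquad
T_n=\lambda-\cS+A_+^*T_{n+1}^{-1}A_+\quad(2\le n<N).
$$
We write $T_n[f]=\lla f,T_nf\rra$. Always $T_n[f]\ge\lambda\|f\|^2+\cE(f)$, and
for $n<N$
\begin{equation}\label{var}
T_n[f]=\lambda\|f\|^2+\cE(f)
+\sup_{0\ne h\in\cH_{n+1}}\frac{\lla A_+f,h\rra^2}{T_{n+1}[h]}\,.
\end{equation}
The next lemma is a weak form of the convergence of the truncations shown in
\cite{LQSY}.

\begin{lemma}\label{le:trunc}
For fixed $\lambda$, we have
$\lla w,T_2^{-1}w\rra\to\lla w,(\lambda-\cL)^{-1}w\rra$ along some sequence
$N\to\infty$.
\end{lemma}

\myproof
Let $u=(\lambda-\cL)^{-1}w$. For local $g$ we have
$\lla(\lambda-\cL^*)g,u\rra=\lla g,w\rra$, so the components of $u$ satisfy
$$
(\lambda-\cS)u_n-A_+u_{n-1}+A_+^*u_{n+1}=\delta_{n,2}\,w,\qquad n\ge2 .
$$
Put $v_2=T_2^{-1}w$ and $v_{n+1}=T_{n+1}^{-1}A_+v_n$ for $2\le n<N$. These solve
the same equations for $2\le n\le N$, with $v_1=v_{N+1}=0$. Subtract the two
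systems and pair the difference with $h=(u_n-v_n)_{2\le n\le N}$. The
antisymmetric terms cancel except for the last one, and by \eqref{Abound}
$$
\lambda\|h\|^2+\cE(h)=-\lla A_+h_N,u_{N+1}\rra\le\cE(h)+N\|u_{N+1}\|^2 .
$$
Since $\sum_n\|u_n\|^2<\infty$, we have $\liminf_N N\|u_{N+1}\|^2=0$. Hence
$v_2\to u_2$ along a sequence.
\myendproof

To use the Fourier transform we need labelled particles which may share a site.
Let $X_n$ be the set of tuples $\xb=(x_1,\dots,x_n)\in(\Z^2)^n$ modulo a common
translation. The inner product and the norm of $\ell^2(X_n)$ are denoted by
$(\cdot,\cdot)$ and $\|\cdot\|_2$. Set
$$
E_k(F)=\sum_{j=1}^n\sum_{\xb\in X_n}
\big[F(\dots,x_j+e_k,\dots)-F(\xb)\big]^2,\qquad E=E_1+E_2 .
$$
For $F\in\ell^2(X_n)$, not necessarily symmetric, define $\Pi F\in\cH_n$ by
letting $\Pi F(\Lambda)$ be the sum of $F$ over the $n!$ orderings of $\Lambda$.
By the Schwarz inequality,
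\begin{equation}\label{Pi}
\|\Pi F\|^2\le n!\,\|F\|_2^2,\qquad\cE_k(\Pi F)\le n!\,E_k(F).
\end{equation}
In the other direction we extend functions across the hard core, as is also done
in \cite{LQSY}. Since large constants are harmless, we can do so with the parking
rule of \cite{KW}, whose independence of the order is familiar from \cite{DF}.

\begin{lemma}\label{le:ext}
Every $f\in\cH_n$ has a symmetric extension $F\in\ell^2(X_n)$, with
$F(\xb)=f(\{x_1,\dots,x_n\})$ whenever the $x_j$ are distinct, such that
$\|F\|_2^2\lesssim\|f\|^2$ and $E(F)\lesssim\cE(f)$. In particular,
\begin{equation}\label{ext}
\lambda\|F\|_2^2+E(F)\lesssim T_n[f].
\end{equation}
\end{lemma}

\myproof
Insert $n$ particles one at a time, putting the $j$-th on the first vacant site
among $x_j,x_j+e_1,x_j+2e_1,\dots$. Call the resulting set $\pi(\xb)$. Two
consecutive insertions commute. Indeed, if the two particles inserted separately
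would stop at different sites, they take these sites in either order. If they
would stop at the same site, they take this site and the next vacant one. Thus
$F(\xb)=f(\pi(\xb))$ is a symmetric extension of $f$.

For a given $n$-point set $\Lambda$, the number of tuples with all entries within
distance $3n$ of $\Lambda$ is at most $[n(6n+1)^2]^n\lesssim1$. Each particle is
displaced by less than $n$, so $\|F\|_2^2\lesssim\|f\|^2$.

Now let $\xb'$ be $\xb$ with $x_j$ replaced by $x_j+e_k$. Inserting the $j$-th
particle last, we find $\pi(\xb)=\Omega\cup\{y\}$ and
$\pi(\xb')=\Omega\cup\{y'\}$ with $|y-y'|_1\le n$. The transposition of $y$ and
$y'$ is a product of at most $2n$ nearest neighbor interchanges. Hence
$[F(\xb')-F(\xb)]^2$ is at most $2n$ times the sum of the squared increments of
$f$ along these steps. All entries of $\xb$ are within distance $3n$ of every set
on this path. So, when we sum over $\xb\in X_n$, $j$ and $k$, each term of
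$\cE(f)$ is used $\lesssim1$ times.
\myendproof

\section{Main Estimate}

The Fourier transform $\hat F(\pb)=\sum_{\xb\in X_n}e^{-i\pb\cdot\xb}F(\xb)$ is
defined for $\pb=(p_1,\dots,p_n)$ with $p_j=(r_j,s_j)\in[-\pi,\pi)^2$ and
$\sum_jp_j=0$ modulo $2\pi$. A single momentum is written $q=(r,s)$. Both $d\pb$
and $dq$ denote Haar measures of total mass one. With
$|\pb|^2=\sum_j|p_j|^2$ we have
$$
E(F)\le\int|\pb|^2|\hat F|^2\,d\pb\le C\,E(F).
$$

Let $i\ne j$ and $z\in\Z^2$. For every weight $\sigma$ with values in
$(0,\infty]$ we have the trace inequality
\begin{equation}\label{trace}
\big\|F\,\one_{\{x_i-x_j=z\}}\big\|_2^2
\le\int\frac{dq}{\sigma(q)}\ \int\sigma(p_i)\,|\hat F(\pb)|^2\,d\pb ,
\end{equation}
with the convention $\infty\cdot0=0$. To see this, identify $X_n$ with
$(\Z^2)^{n-1}$ by putting $x_j=0$. The restriction of $F$ to $x_i=z$ then has the
Fourier transform $\int e^{ip_i\cdot z}\hat F\,dp_i$. Apply the Schwarz
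inequality in $p_i$ and Plancherel's formula in the remaining variables.

Call $F$ {\em $\mu$-slow} if $\hat F$ vanishes for $|\pb|^2>\mu$. Taking
$\sigma=1$ on $\{|q|^2\le\mu\}$ and $\sigma=\infty$ elsewhere, we obtain
\begin{equation}\label{slow}
\big\|F\,\one_{\{x_i-x_j=z\}}\big\|_2^2\le\mu\|F\|_2^2
\qquad\text{if $F$ is $\mu$-slow.}
\end{equation}

\subsection{Statement of the Main Estimate}

Let $\cB$ be the family of sets which contain a horizontal bond $\{x,x+e_1\}$.
For $2\le n\le N$ define
\begin{equation}\label{Kdef}
K_n=\sup_{0\ne f\in\cH_n}\frac{\|f\,\one_{\cB}\|^2}{T_n[f]}\,.
\end{equation}
Clearly $K_n\le\lambda^{-1}$. In degree two $\|f\one_\cB\|^2=\lla w,f\rra^2$, and
therefore
\begin{equation}\label{K2}
K_2=\lla w,T_2^{-1}w\rra .
\end{equation}

\begin{theorem}\label{th:rec}
For $2\le n\le N-2$,
$$
K_n\lesssim\logl^{1/2}\,(1+K_{n+2})^{1/4}.
$$
\end{theorem}

The proof descends two degrees. In Section 4 we show that the horizontal
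diffusivity in degree $n+1$ is at most $M=1+(n+1)K_{n+2}$. In Section 5 we deduce
that in degree $n$ it is at least $|\log\mu|/\sqrt M$ on the momenta
$|\pb|^2\le\mu$, up to a factor $C^{n^2}$. The trace inequality then bounds $K_n$.

\section{Upper Bound}

\begin{lemma}\label{le:up}
Let $2\le n<N$ and $M_n=1+nK_{n+1}$. For $f\in\cH_n$,
$$
T_n[f]\le\lambda\|f\|^2+M_n\,\cE_1(f)+\cE_2(f).
$$
\end{lemma}

\myproof
The function $A_+f$ vanishes outside $\cB$. By \eqref{Abound} and \eqref{Kdef},
$$
\lla A_+f,h\rra^2\le\|A_+f\|^2\,\|h\one_\cB\|^2
\le n\,\cE_1(f)\,K_{n+1}\,T_{n+1}[h].
$$
Insert this in \eqref{var}.
\myendproof

We apply this bound to product functions. For $\Psi\in\ell^2(X_n)$ and
$\phi\in\ell^2(\Z^2)$ let
\begin{equation}\label{Phi}
\Phi(y_1,\dots,y_{n+1})=\Psi(y_1,\dots,y_n)\,\phi(y_{n+1}-y_n).
\end{equation}
This is a tensor product on $X_{n+1}\cong X_n\times\Z^2$. We allow $n=1$, in
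which case $X_1$ is a point and $\Psi$ is a number.

\begin{lemma}\label{le:test}
Let $1\le n\le N-2$ and $M=M_{n+1}$. Suppose that $\lambda\le\mu<1$ and
$\mu\le M^{-2}$, and put $\delta=\sqrt M/|\log\mu|$. There is a real function
$\phi$ with $\phi(\pm e_1)=1$ and $\mu\|\phi\|_2^2\le C\delta$ such that, for
every $\mu$-slow $\Psi\in\ell^2(X_n)$,
$$
T_{n+1}[\Pi\Phi]\lesssim\delta\,\|\Psi\|_2^2 .
$$
\end{lemma}

\myproof
Let $\omega(q)=M\mu+Mr^2+s^2$ and $I=\int_{|r|,|s|\le1}dq/\omega(q)$. Substitute
$r'=\sqrt M\,r$ and keep only the unit disc in $(r',s)$. Since
$M\mu\le\sqrt\mu$, this gives
$$
I\ge\frac1{4\pi\sqrt M}\log\Big(1+\frac1{M\mu}\Big)\ge\frac1{8\pi\delta}\,.
$$
Take $\hat\phi=c/\omega$ on the square $|r|,|s|\le1$ and $\hat\phi=0$ elsewhere,
with $c$ chosen so that $\phi(\pm e_1)=\int\hat\phi(q)\cos r\,dq=1$. On the
square $\cos r\ge1/2$, so $c\le2/I$. With
$\nabla_k\phi=\phi(\cdot+e_k)-\phi$ we get
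\begin{equation}\label{cap}
M\mu\|\phi\|_2^2+M\|\nabla_1\phi\|_2^2+\|\nabla_2\phi\|_2^2
\le\int\omega\,|\hat\phi|^2\,dq=c^2I\le C\delta .
\end{equation}
If $\Psi$ is $\mu$-slow, then $E_k(\Psi)\le\mu\|\Psi\|_2^2$, and the product rule
yields
$$
E_k(\Phi)\le2E_k(\Psi)\|\phi\|_2^2+3\|\Psi\|_2^2\|\nabla_k\phi\|_2^2
\le3\big(\mu\|\phi\|_2^2+\|\nabla_k\phi\|_2^2\big)\|\Psi\|_2^2 .
$$
By Lemma \ref{le:up}, \eqref{Pi}, \eqref{cap} and $\lambda\le\mu$,
$$
T_{n+1}[\Pi\Phi]\lesssim\lambda\|\Phi\|_2^2+ME_1(\Phi)+E_2(\Phi)
\le C\delta\,\|\Psi\|_2^2 .
$$
\myendproof

\section{Lower Bound}

In this section $2\le n\le N-2$ and $M=M_{n+1}$. We fix $f\in\cH_n$ and let $F$
be its extension from Lemma \ref{le:ext}. In the next proof the error terms are
bounded by the full Dirichlet form and are not compared with the main term. The
off-diagonal terms are treated in the same spirit in \cite{DH}.

\begin{lemma}\label{le:low}
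For $\lambda\le\mu<1$,
$$
\frac{|\log\mu|}{\sqrt M}\int_{|\pb|^2\le\mu}r_n^2\,|\hat F(\pb)|^2\,d\pb
\lesssim T_n[f].
$$
\end{lemma}

\myproof
If $\mu>M^{-2}$, then $|\log\mu|\le2\log M\le4\sqrt M$ and the claim follows from
\eqref{ext}. So let $\mu\le M^{-2}$, and take $\delta$ and $\phi$ from Lemma
\ref{le:test}. Define the real functions $G$ and $\Psi$ by
$$
G(\xb)=F(x_1,\dots,x_n+e_1)-F(x_1,\dots,x_n-e_1),\qquad
\hat\Psi=\hat G\,\one_{\{|\pb|^2\le\mu\}} .
$$
Since $|\hat G|=2|\sin r_n|\,|\hat F|$ and $\mu<1$,
$$
(G,\Psi)=\|\Psi\|_2^2\ge\int_{|\pb|^2\le\mu}r_n^2\,|\hat F|^2\,d\pb .
$$
It is therefore enough to show that $\|\Psi\|_2^2\lesssim\delta\,T_n[f]$.

We test $A_+f$ against $\Pi\Phi$, with $\Phi$ as in \eqref{Phi}. For
$\yb\in X_{n+1}$ let $\yb^j$ be $\yb$ with its $j$-th entry deleted. For $i\ne j$
put
$$
V_{ij}(\yb)=\one_{\{y_j=y_i+e_1\}}\big[F(\yb^j)-F(\yb^i)\big].
$$
Because $F$ is symmetric, the bracket is a horizontal increment of $F$ at
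$\yb^j$. Hence $\|V_{ij}\|_2^2\le E_1(F)\lesssim T_n[f]$. Let $\theta$ be the
indicator of the tuples with distinct entries. By \eqref{Aplus},
\begin{equation}\label{expand}
2\lla A_+f,\Pi\Phi\rra=\sum_{i\ne j}(\theta V_{ij},\Phi).
\end{equation}
The main term comes from the last two particles. As $\phi(\pm e_1)=1$,
\begin{equation}\label{mainterm}
(V_{n,n+1}+V_{n+1,n},\Phi)=-(G,\Psi)=-\|\Psi\|_2^2 .
\end{equation}

Let $Z$ be the set of $\yb$ such that $y_j-y_i\in\{0,e_1\}$ for some $i\ne j$ with
$\{i,j\}\ne\{n,n+1\}$. Outside $Z$, the functions $V_{n,n+1}$ and $V_{n+1,n}$ are
unchanged by the factor $\theta$, and all other $V_{ij}$ vanish. Comparing
\eqref{expand} with \eqref{mainterm}, we find
\begin{equation}\label{compare}
\|\Psi\|_2^2\le2\,\big|\lla A_+f,\Pi\Phi\rra\big|
+\sum_{i\ne j}\|V_{ij}\|_2\,\|\Phi\one_Z\|_2 .
\end{equation}
Once $y_{n+1}-y_n$ is fixed, each of the at most $2n(n+1)$ conditions defining
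$Z$ prescribes the difference of two distinct arguments of $\Psi$. Since $\Psi$
is $\mu$-slow, \eqref{slow} gives
$$
\|\Phi\one_Z\|_2^2\le2n(n+1)\,\mu\,\|\phi\|_2^2\,\|\Psi\|_2^2
\lesssim\delta\,\|\Psi\|_2^2 .
$$
By \eqref{var} and Lemma \ref{le:test},
$$
\lla A_+f,\Pi\Phi\rra^2\le T_n[f]\;T_{n+1}[\Pi\Phi]
\lesssim\delta\,T_n[f]\,\|\Psi\|_2^2 .
$$
Thus \eqref{compare} reads
$\|\Psi\|_2^2\lesssim(\delta\,T_n[f])^{1/2}\|\Psi\|_2$, as required.
\myendproof

\subsection{Proof of the Main Estimate}

Let $Y=\{\xb\in X_n:x_n-x_1=e_1\}$. Every set in $\cB$ has an ordering which lies
in $Y$, so $\|f\one_\cB\|\le\|F\one_Y\|_2$.

Let $m$ run over the numbers $1,2,4,8,\dots$ which do not exceed $\logl$. Write
$F=F_0+\sum_mF_m$, where $\hat F_0$ is the restriction of $\hat F$ to
$|\pb|^2>e^{-1}$ and $\hat F_m$ is its restriction to
$$
e^{-2m}<|\pb|^2\le e^{-m}.
$$
For the largest $m$ we omit the lower limit; for this $m$ we have
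$e^{-2m}<\lambda$. In all cases $e^{-2m}\le\lambda+|\pb|^2$ on the support of
$\hat F_m$.

By \eqref{ext}, $\|F_0\|_2^2\le CE(F)\lesssim T_n[f]$. To $F_m$ we apply
\eqref{trace} with $i=n$, $j=1$ and
$$
\sigma(q)=e^{-2m}+ar^2+s^2,\qquad a=m/\sqrt M .
$$
From \eqref{ext} and Lemma \ref{le:low} with $\mu=e^{-m}$,
$$
\int\sigma(p_n)|\hat F_m|^2\,d\pb
\le\int(\lambda+2|\pb|^2)|\hat F|^2\,d\pb
+a\int_{|\pb|^2\le e^{-m}}r_n^2|\hat F|^2\,d\pb\lesssim T_n[f].
$$
Extending the integration in $r$ to all of $\R$, we also have
$$
\int\frac{dq}{\sigma(q)}
\le\frac1{4\pi\sqrt a}\int_{-\pi}^{\pi}\frac{ds}{\sqrt{e^{-2m}+s^2}}
\le\frac{Cm}{\sqrt a}=C\,m^{1/2}M^{1/4}.
$$
Hence $\|F_m\one_Y\|_2^2\lesssim m^{1/2}M^{1/4}\,T_n[f]$. The sum over $m$ is
geometric, and the triangle inequality gives
$$
\|f\one_\cB\|^2\lesssim\Big(1+M^{1/8}\sum_mm^{1/4}\Big)^2\,T_n[f]
\lesssim\logl^{1/2}M^{1/4}\,T_n[f].
$$
Since $M\le(n+1)(1+K_{n+2})$, Theorem \ref{th:rec} follows.
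\myendproof

\section{Conclusions}

We now prove Theorem \ref{th:res}. Put
$$
k_n=\log\frac{1+K_n}{\logl^{2/3}}\,.
$$
Since $\frac12+\frac14\cdot\frac23=\frac23$, Theorem \ref{th:rec} implies
$$
k_n\le Cn^2+\tfrac14k_{n+2},\qquad2\le n\le N-2 .
$$
The trivial bound $K_n\le\lambda^{-1}$ gives $k_n\le2\logl$ for all $n$. Iterating
$J=\lfloor(N-3)/2\rfloor$ times from $n=2$ and from $n=3$, we obtain
$$
\max(k_2,k_3)\le C\sum_{j\ge0}4^{-j}(3+2j)^2+2\cdot4^{-J}\logl .
$$
The series converges, and the last term is at most $1$ when $N$ is large enough,
depending on $\lambda$. For such $N$,
\begin{equation}\label{upper}
K_2\le C\logl^{2/3},\qquad K_3\le C\logl^{2/3},
\end{equation}
where $C$ depends neither on $\lambda$ nor on $N$.

The bound on $K_3$ provides the lower bound on $K_2$. It shows that
$M=M_2\le C\logl^{2/3}$, so $\lambda\le M^{-2}$ for small $\lambda$. Apply Lemma
\ref{le:test} with $n=1$, $\Psi=1$ and $\mu=\lambda$. As
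$\Pi\Phi(\{0,e_1\})=\phi(e_1)+\phi(-e_1)=2$, we get
\begin{equation}\label{lower}
K_2\ge\frac4{T_2[\Pi\Phi]}\ge\frac{\logl}{C\sqrt M}\ge C^{-1}\logl^{2/3}.
\end{equation}
By \eqref{K2} and Lemma \ref{le:trunc}, the bounds \eqref{upper} and
\eqref{lower} on $K_2$ pass to $\lla w,(\lambda-\cL)^{-1}w\rra$. This proves
Theorem \ref{th:res}, and by \eqref{GK} also Theorem \ref{th:main}.
\myendproof

That an upper bound on the resolvent yields an upper bound at fixed time is known
from \cite{LY}. Since our two bounds match up to a constant, the lower bound can
be transferred as well.

\begin{corollary}
For all large $t$, we have
$C^{-1}(\log t)^{2/3}\le D_{11}(t)\le C(\log t)^{2/3}$.
\end{corollary}

\myproof
By \eqref{GK0}, $tD_{11}(t)=t+U(t)^2$ with
$U(t)=\frac12\|\int_0^tw(\eta(s))\,ds\|$. The seminorm is defined as before, by
summing covariances over spatial shifts. By stationarity $U$ is subadditive, and
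$U(t)\le t/2$. Theorem \ref{th:res} says that $\int_0^\infty e^{-s/t}U(s)^2ds$ is
comparable to $t^2(\log t)^{2/3}$ for large $t$.

Averaging $U(t)\le U(s)+U(t-s)$ over $s\in[0,t]$, we find
$$
U(t)^2\le\frac4t\int_0^tU(s)^2\,ds\le Ct(\log t)^{2/3}.
$$
Next, write any $s>0$ as a multiple of $t$ plus a remainder in $[0,t)$. Then
$$
U(s)^2\le2(s/t)^2U(t)^2+Ct(\log t)^{2/3}.
$$
Integrating against $e^{-s/(bt)}$ with $b\ge1$ gives
$$
C^{-1}b^2t^2(\log t)^{2/3}\le4b^3t\,U(t)^2+Cb\,t^2(\log t)^{2/3}.
$$
Choosing for $b$ a large constant proves the lower bound.
\myendproof

\end{document}
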